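\documentclass[pra,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Quantum relaxation and steady state of a Bose Josephson junction in an optical cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of a Bose Josephson junction of $N$ atoms
dispersively coupled to a driven, lossy cavity. We start from the full master
equation and let $N\to\infty$ with the photon number fixed, however small it
may be. The known mean-field Hamiltonian is correct to order $1/N$ on the
Josephson time scale. On times of order $N$ the state loses its phase along the
classical orbits and diffuses across them. We prove that the joint state of
atoms and field then approaches an explicit mixture of mean-field states, in
trace norm and uniformly up to infinite time. The steady state is unique for
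large $N$. Its limit is given by quadratures, including the relative weights of
all self-trapped regions, and is in general not thermal. The results hold for
every phase portrait of the model.
\end{abstract}
\maketitle

Since Bose-Einstein condensates were first coupled to single cavity modes
\cite{experiments}, they have become a standard setting for open many-body
dynamics. A simple example is a Bose Josephson junction (BJJ) whose two wells
shift the cavity resonance unequally. Zhang, Liu, and Zhou \cite{zlz} treated
the atoms and the field as classical amplitudes and slaved the field to the
atoms. They obtained a conserved Hamiltonian with motional modes that the bare
junction lacks, and left open the effect of the photon fluctuations. Parts of
this question have been answered. The leaking light dephases the junction
\cite{dephasing}. The delay of the field damps or amplifies a collective spin,
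and can sustain limit cycles \cite{optodynamics}. For small spin oscillations
the two effects balance at a temperature that has been measured \cite{kohler}.
A spin can also be held far from its poles, but the quantum fluctuations of that
state were left for future work \cite{wolf}. For lattice gases, steady states
beyond mean field have been calculated from a thermal ansatz \cite{thermal} and
by Keldysh theory \cite{sueiro}. Rigorous bounds relating Lindblad and
Fokker-Planck evolutions are available for a particle over long but finite times
\cite{correspondence}. To our knowledge, none of these works gives the quantum
state of the nonlinear junction and its cavity at long times.

In this paper, we find this state for large atom number and prove its
convergence in trace norm. We assume neither a classical field, nor a Markovian
equation for the atoms alone, nor small oscillations, nor thermalization. The
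limit is a diffusion on the set of mean-field orbits. Diffusions of this type
are known from the averaging principle of Freidlin and Wentzell for classical
noise \cite{fw,barret}, and have been used at a formal level for driven quantum
oscillators \cite{quasienergy}. Here the diffusion has to be extracted from a
quantum system in which the field is strongly coupled and nearly empty, and the
noise acts along one direction only.

We use the Hamiltonian of Ref.~\cite{zlz}, which is a sum of atomic, field, and
interaction terms ($\hbar=1$),
\begin{subequations}
\begin{align}
H_a&=-\Omega(b_1^\dagger b_2+b_2^\dagger b_1)
 +\frac V2\sum_{j=1,2}b_j^\dagger b_j^\dagger b_jb_j,\\
H_f&=\omega_ca^\dagger a+\eta(e^{-i\omega_pt}a^\dagger+e^{i\omega_pt}a),\\
H_{\rm int}&=U_0a^\dagger a\,(J_1n_1+J_2n_2).
\end{align}
\end{subequations}
Here $n_j=b_j^\dagger b_j$, $\Omega>0$ is the tunneling, $V$ the interaction,
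$\eta>0$ the pump amplitude, and $U_0J_j$ the light shift in well $j$. The field
amplitude decays at the rate $\kappa>0$. We put $\delta=J_1-J_2\neq0$ and
$\Delta=\omega_p-\omega_c-(J_1+J_2)NU_0/2$, and label the wells so that
$\delta U_0>0$. The atoms form a spin $N/2$, with $S_x+iS_y=b_1^\dagger b_2$ and
$S_z=(n_1-n_2)/2$. We introduce
\begin{equation}
\eps=\frac2{N+1},\qquad r=\frac{V}{\eps\Omega},\qquad
\lambda=\frac{\delta U_0}{2\Omega},\qquad
(A,B,C)=\frac{\eps\,(\eta,\Delta,\kappa)}{\delta U_0},
\end{equation}
and $\tilde A=\lambda A^2$. Apart from the replacement of $N$ by $N+1$, the
parameters $r,A,B,C,\tilde A$ are those of Ref.~\cite{zlz}. Let
$(\hat x,\hat y,\hat z)=\eps(S_x,S_y,S_z)$ and $h=-\hat x+r\hat z^2/2$. In the
frame of the pump, and with time in units of $1/(2\Omega)$, the master equation
is
\begin{equation}\label{master}
\dot\rho=\mathcal L\rho=-\frac i\eps\big[h+\lambda(\hat z-B)a^\dagger a
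+\lambda A(a+a^\dagger),\rho\big]
+\frac{\lambda C}\eps\big(2a\rho a^\dagger-\{a^\dagger a,\rho\}\big).
\end{equation}
We let $N\to\infty$ at fixed $r$, $B$ and fixed positive $\lambda$, $A$, $C$.
The photon number then stays bounded, while $\kappa/\Omega$ grows like $N$. This
scaling fits the values proposed in Ref.~\cite{zlz}, namely $N\sim10^3$,
$\kappa/2\Omega\sim10^4$, and about $10^{-2}$ photons. Below, $K$ and $\lesssim$
refer to constants independent of $N$.

The classical phase space is the unit sphere of points $\bm n=(x,y,z)$, with
$x+iy=\sqrt{1-z^2}\,e^{i\phi}$ and measure $d\mu=dz\,d\phi/4\pi$. At fixed $z$
the field relaxes to the coherent state with amplitude
\begin{equation}
\alpha(z)=-\frac{iA}{q(z)},\qquad q(z)=C+i(z-B).
\end{equation}
The mean-field Hamiltonian \cite{zlz} is
\begin{equation}
H_c=-x+W(z),\qquad W(z)=\frac{rz^2}2+\frac{\tilde A}C\arctan\frac{z-B}C .
\end{equation}
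We denote its flow by $\Phi_t$. A stationary point has $y=0$ and is a critical
point of one of the functions $W_\pm=W\pm\sqrt{1-z^2}$. Its coordinate $z$
therefore satisfies
\begin{equation}\label{eight}
(1-z^2)\big(rz|q|^2+\tilde A\big)^2=z^2|q|^4 .
\end{equation}
Neither $z=0$ nor $z=\pm1$ is a root, so each root belongs to only one of
$W_\pm$. Thus there are at most eight stationary points.

A connected component of the level set $H_c=E$ projects onto a maximal interval
$I$ of $z$ on which $W_-\le E\le W_+$. Let $\Gamma$ be the set of all
components. The closed orbits form finitely many one-parameter families, which
are the edges of $\Gamma$. The extrema of $H_c$ are its leaves, and the other
components containing stationary points are its inner vertices. Each closed
orbit separates the sphere, so $\Gamma$ is a tree. We use $E$ as the coordinate
on each edge, and regard functions on $\Gamma$ as functions on the sphere. With
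\begin{equation}
D(z)=\frac{\tilde AC}{|q|^4},\qquad \gamma(z)=\frac{4A^2C(z-B)}{|q|^6},\qquad
|y|=\sqrt{1-z^2-(E-W)^2},
\end{equation}
we attach three numbers to each closed orbit,
\begin{equation}\label{coeff}
T=2\int_I\frac{dz}{|y|},\qquad M=2\int_ID|y|\,dz,\qquad
\beta=\frac2M\int_I\gamma|y|\,dz .
\end{equation}
The first is the period, and $d\mu=T\,dE/4\pi$. They define the Fokker-Planck
equation
\begin{equation}\label{fp}
T\,\partial_\tau p=\partial_E\big[M(\partial_Ep+\beta p)\big],\qquad\tau=\eps t,
\end{equation}
with $p$ continuous and the current conserved at the vertices. Its stationary
solution is
\begin{equation}\label{ps}
p_s=\mathcal N\exp\Big(-\int\beta\,dE\Big),\qquad\int p_s\,d\mu=1,
\end{equation}
where the integral in the exponent follows the unique path in $\Gamma$ from a
fixed base point. Since $\beta$ is bounded, $p_s$ is positive and Lipschitz.

To give Eq.~(\ref{fp}) a precise meaning, let $\mathcal X$ be the space of
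flow-invariant $f\in L^2(\mu)$ with $\partial_\phi f\in L^2(\mu)$. On an edge
$\partial_\phi f=yf'(E)$. The closed form
\begin{equation}
Q(f,g)=\int D\,\overline{\partial_\phi f}\,\partial_\phi g\,p_s\,d\mu
=\frac1{4\pi}\sum_{\rm edges}\int M\,\overline{f'}g'\,p_s\,dE
\end{equation}
on $\mathcal X$ defines a self-adjoint operator $\mathcal G$ in
$L^2(\Gamma,p_s\mu)$. We shall see that it has an orthonormal basis of real
continuous eigenfunctions $f_k$, with eigenvalues
$0=\Lambda_0<\Lambda_1\le\cdots$. The solution of Eq.~(\ref{fp}) starting from a
probability measure $\nu$ is
\begin{equation}\label{pnu}
p_\nu(\tau)=p_s\sum_{k\ge0}e^{-\Lambda_k\tau}\Big(\int f_k\,d\nu\Big)f_k .
\end{equation}
Finally, with $|\bm n\rangle$ the spin coherent states, we associate to a
density $p$ the mixture of mean-field states
\begin{equation}
\varrho[p]=\int p(\bm n)\,|\bm n\rangle\langle\bm n|\otimes
|\alpha(z)\rangle\langle\alpha(z)|\,d\mu .
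\end{equation}

We can now state the result. Let $\sigma=\Tr_f\rho$ be the atomic state,
$d\nu_t=(N+1)\langle\bm n|\sigma(t)|\bm n\rangle\,d\mu$ its Husimi measure, and
$\|\cdot\|_1$ the trace norm. Fix any $K_0$, and call an initial state
admissible if $\langle(a^\dagger a)^2\rangle\le K_0$. Such a state may be pure,
mixed, or entangled.

(i) \emph{For every smooth $f$, uniformly over admissible states and bounded
time intervals,}
\begin{equation}\label{short}
\int f\,d\nu_t=\int f\circ\Phi_t\,d\nu_0+O(1/N).
\end{equation}

(ii) \emph{For every $\tau_0>0$,}
\begin{equation}\label{long}
\lim_{N\to\infty}\ \sup_{\rho(0)\ \rm admissible}\ \sup_{t\ge\tau_0/\eps}
\big\|\rho(t)-\varrho[p_{\nu_0}(\eps t)]\big\|_1=0 .
\end{equation}

(iii) \emph{For all large $N$, Eq.~(\ref{master}) has exactly one steady state
$\rho_s$, and}
\begin{equation}\label{steady}
\lim_{N\to\infty}\big\|\rho_s-\varrho[p_s]\big\|_1=0 .
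\end{equation}

The stationary points of $H_c$ may be degenerate. The proof treats, in turn, the
tree, the elimination of the field, bounds uniform in $N$, and the passage to
the limit.

We begin with the tree. Near a leaf of energy $E_0$, let $\mu_E$ be the measure
of the disk bounded by the orbit. Since $x\ne0$ at an extremum,
$2\int_I|y|\,dz$, the area of the projection of this disk onto the $yz$ plane,
is comparable to $\mu_E$. Smoothness of $H_c$ then gives
\begin{equation}\label{leaf}
M\gtrsim\mu_E\gtrsim|E-E_0| .
\end{equation}
Away from the leaves $M$ is bounded below, because an orbit can shrink to a
point only at an extremum. In particular, any $f\in\mathcal X$ has a limit along
each edge entering an inner vertex.

These limits agree. Indeed, the zeros of $y$ cut the interval $I$ of the vertex
into finitely many pieces. Each piece borders one edge of higher and one of
lower energy, and every incident edge occurs in this way. On almost every circle
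$z={\rm const}$ the function $f$ is absolutely continuous, and $H_c$ is strictly
monotonic for $0<\phi<\pi$. Hence the two edges bordering a piece have the same
limit. Two adjacent pieces share their upper edge if they meet on the curve
$E=W_-$, and their lower edge if they meet on $E=W_+$. This connects all the
incident edges.

Let $\mathcal X_0$ consist of the functions on $\Gamma$ that are smooth on the
edges and constant near each vertex. They are smooth on the sphere and dense in
$C(\Gamma)$. They are also dense in $\mathcal X$. To see this, approximate $f'$
in $L^2(M\,dE)$ by smooth functions supported inside the edges, and integrate
along the tree from an interior point $o$. The functions then converge as well,
because $\int|f-f(o)|^2d\mu\lesssim Q(f,f)$. This last inequality follows from
the Schwarz inequality, Fubini's theorem, and the boundedness of $\mu_E/M$.

Next suppose that $\mathcal Gf=g$. Testing with functions that vary only on a
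segment of one edge shows that $Mp_sf'/4\pi$ equals, up to sign, the integral of
$gp_s$ over either side of the orbit. By Eq.~(\ref{leaf}),
$|f'|\lesssim\|g\|\,|E-E_0|^{-1/2}$ near a leaf, and $|f'|\lesssim\|g\|$
elsewhere, where $\|\cdot\|$ is the norm of $L^2(\mu)$. Thus
$(1+\mathcal G)^{-1}$ is bounded from $L^2$ to $C(\Gamma)$, and so is a
Hilbert-Schmidt operator. We conclude that
\begin{equation}
\max|f_k|\lesssim1+\Lambda_k,\qquad\sum_k(1+\Lambda_k)^{-2}<\infty .
\end{equation}
Only the constants have $Q(f,f)=0$, so $\Lambda_1>0$. It follows that
$p_\nu(\tau)\in L^2$ depends continuously on $\tau>0$ and on $\nu$ in the weak
topology. Moreover, uniformly in $\nu$,
\begin{equation}\label{decay}
\|p_\nu(\tau)-p_s\|\lesssim e^{-\Lambda_1\tau}\qquad(\tau\ge1).
\end{equation}

We now turn to the field. It suffices to consider initial states supported on
finitely many photon numbers. For these all photon moments stay finite, and
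statements (i) and (ii) extend to the other admissible states by trace-norm
continuity at fixed $N$. As in other treatments of dispersive coupling
\cite{displacement}, we displace the field by an atomic operator,
\begin{equation}
c=a-\alpha(\hat z),\qquad
\Xi=\frac i\eps[h,c]=\alpha'(\hat z)\hat y+O(\eps).
\end{equation}
The last estimate holds in operator norm, and follows from
$S_\pm\alpha(\hat z)=\alpha(\hat z\mp\eps)S_\pm$. Likewise
$[c,\Xi]=O(\eps)$. Without $h$, Eq.~(\ref{master}) describes a damped oscillator
at each value of $\hat z$, for which $\langle c^{\dagger k}c^k\rangle$ decays at
the rate $2k\lambda C/\eps$. Restoring $h$ and using the Schwarz inequality, we
find for $\xi_k=\langle c^{\dagger k}c^k\rangle^{1/2}$
\begin{equation}
\dot\xi_1\le-\frac{\lambda C}\eps\xi_1+K,\qquad
\dot\xi_2\le-\frac{2\lambda C}\eps\xi_2+K(\xi_1+\eps).
\end{equation}
Therefore
\begin{equation}\label{slave}
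\xi_1\lesssim\eps+e^{-\lambda Ct/\eps},\qquad
\xi_2\lesssim\eps^2+e^{-\lambda Ct/\eps}.
\end{equation}
The initial moments enter only the coefficients of the exponentials.

On atomic operators let $L_jX=[S_j,X]$, and let $z_L$, $z_R$ denote left and
right multiplication by $\hat z$, so that $z_L-z_R=\eps L_z$. Direct calculation
from Eq.~(\ref{master}) gives two exact identities,
\begin{subequations}\label{identities}
\begin{align}
\Tr_f\mathcal LX&=-\frac i\eps[h,\Tr_fX]-i\lambda L_z\Tr_f(aXa^\dagger),\\
c\,\mathcal L\rho&=\mathcal L(c\rho)-\frac\lambda\eps q(\hat z)\,c\rho+\Xi\rho .
\end{align}
\end{subequations}
We substitute $a=\hat\alpha+c$ in the first, with $\hat\alpha=\alpha(\hat z)$.
The terms without $c$ act on $\Tr_fX$ as
\begin{equation}\label{K}
\mathcal K=iL_x-iL_z\Theta(z_L,z_R)-\eps L_z^2\,\mathcal D(z_L,z_R),
\end{equation}
where
\begin{equation}
\Theta(z_1,z_2)=\frac{r(z_1+z_2)}2
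+\tilde A\,\frac{C^2+(z_1-B)(z_2-B)}{|q(z_1)q(z_2)|^2},\qquad
\mathcal D(z_1,z_2)=\frac{\tilde AC}{|q(z_1)q(z_2)|^2}.
\end{equation}
Both functions are real and symmetric, and on the diagonal they reduce to $W'$
and $D$. Also $\mathcal D\ge D_0>0$ on $[-1,1]^2$.

We use the scalar product $(X,Y)=\Tr(X^\dagger Y)/(N+1)$. Its norm satisfies
\begin{equation}\label{norms}
\|X\|_1\le(N+1)\|X\|\le\sqrt{N+1}\,\|X\|_1 .
\end{equation}
For $v=(N+1)\sigma$ and $w=(N+1)\Tr_f(c\rho)/\eps$, Eqs.~(\ref{identities})
become
\begin{subequations}\label{vw}
\begin{align}
\dot v&=\mathcal Kv-i\eps\lambda L_z\big(w\hat\alpha^\dagger
+\hat\alpha w^\dagger+R_0\big),\label{v}\\
\eps\dot w&=\eps\mathcal Kw-\lambda q(\hat z)w+\Xi v+R_1,\label{w}
\end{align}
\end{subequations}
with $R_0=(N+1)\Tr_f(c\rho c^\dagger)/\eps$ and
\begin{equation}
R_1=-i\lambda(N+1)L_z\Tr_f\big(c^2\rho\,\hat\alpha^\dagger
+\hat\alpha\,c\rho c^\dagger+c^2\rho c^\dagger\big).
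\end{equation}
The trace norms of $c\rho$, $c\rho c^\dagger$, $c^2\rho$, and
$c^2\rho c^\dagger$ are at most $\xi_1$, $\xi_1^2$, $\xi_2$, and $\xi_1\xi_2$.
Since $\eps\|L_z\|\le2$, Eqs.~(\ref{slave}) and (\ref{norms}) give
\begin{equation}\label{remainder}
\|R_0\|+\|R_1\|+\eps\|w\|\lesssim\eps^{1/2}\qquad(t\ge1).
\end{equation}
Thus the hierarchy of field moments closes after one step, for any photon
number.

To compare with the classical motion, we expand atomic operators in the
irreducible tensors $\hat Y_{\ell m}$, $0\le\ell\le N$, normalized to
$\|\hat Y_{\ell m}\|=1$. We identify them with the spherical harmonics
normalized in $L^2(\mu)$ \cite{tensors}. This is an isometry. It turns adjoints
into complex conjugates and $L_j$ into the usual angular momentum, with
$L_z=-i\partial_\phi$. A function used as an operator is understood to be
truncated at $\ell=N$, and $f_\ell$ denotes its component of rank $\ell$. By
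Schur's lemma $\sum_m\hat Y_{\ell m}^\dagger\hat Y_{\ell m}=2\ell+1$, whence
\begin{equation}\label{schur}
\|v_\ell\|^2\le2\ell+1,\qquad
\|f\|_{\rm op}\le\sum_\ell\sqrt{2\ell+1}\,\|f_\ell\| .
\end{equation}
The relation to coherent states is \cite{tensors}
\begin{equation}\label{toeplitz}
(N+1)\int f\,|\bm n\rangle\langle\bm n|\,d\mu=\sum_{\ell\le N}s_\ell f_\ell,
\qquad s_\ell^2=\prod_{j=1}^\ell\frac{N+1-j}{N+1+j}.
\end{equation}
In particular, $\int f\,d\nu_t=(f,v)+O(\eps)$ for smooth real $f$.

The symmetrized product $Z=(z_L+z_R)/2$ acts as
\begin{equation}
Z\hat Y_{\ell m}=g_{\ell+1,m}\hat Y_{\ell+1,m}+g_{\ell m}\hat Y_{\ell-1,m},\qquad
g_{\ell m}=\sqrt{\frac{\ell^2-m^2}{4\ell^2-1}\Big(1-\frac{\eps^2\ell^2}4\Big)} .
\end{equation}
For $m=0$ this is the recurrence of the discrete Chebyshev polynomials. The
dependence on $m$ follows from the Wigner-Eckart theorem, and the diagonal
element vanishes by the symmetry $z\to-z$. Multiplication by $z$ is the same
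formula with $\eps=0$. Setting $Z=0$ for $\ell>N$, we have
$\|(Z-z)f\|\lesssim\eps^2\|f\|_{H^2}$. Duhamel's formula then gives
\begin{equation}
\|(e^{isZ}-e^{isz})f\|\lesssim\eps^2(1+|s|)^3\|f\|_{C^2},
\end{equation}
and Fourier integration gives $u(Z)f=u(z)f+O(\eps^2)$ for all smooth $u$ and
$f$. Since $z_{L,R}=Z\pm\eps L_z/2$, left or right multiplication of a smooth
$f$ by $u(\hat z)$ equals $u(z)f+O(\eps)$. By rotation, the same holds for
$\hat y$. The symmetry of $\Theta$ implies
$\Theta(z_L,z_R)=W'(Z)+O(\eps^2L_z^2)$, so that
\begin{equation}\label{Kdagger}
\mathcal K^\dagger f=\dot f+\eps D\,\partial_\phi^2f+O(\eps^2),\qquad
\Xi^\dagger f=y\,\overline{\alpha'}\,f+O(\eps).
\end{equation}
Here $\dot f=-iL_xf+W'\partial_\phi f$ is the derivative along $\Phi_t$. The
errors are in $L^2$ and involve finitely many derivatives of $f$.

By Eqs.~(\ref{norms}), (\ref{schur}), and (\ref{Kdagger}), the operator norm of
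$\mathcal K^\dagger f-\dot f$ is $O(\eps)$. The other terms of Eq.~(\ref{v})
contribute $O(\xi_1+\xi_1^2)$ to the derivative of $(f,v)$. Hence, for all
$t\ge0$,
\begin{equation}\label{ehrenfest}
\Big|\frac d{dt}(f,v)-(\dot f,v)\Big|\lesssim\eps+e^{-\lambda Ct/\eps}.
\end{equation}
Applying this to $f\circ\Phi_{t-s}$ and integrating over $0\le s\le t$ proves
statement (i). For $f\in\mathcal X_0$ we have $\dot f=0$, and obtain the much
longer-lived bound
\begin{equation}\label{equi}
|(f,v(\tau))-(f,v(\tau'))|\lesssim|\tau-\tau'|+\eps .
\end{equation}

For a pure initial state $\|v\|^2=N+1$. We must show that $\|v\|$ becomes of
order one at every $\tau>0$, which means that the purity of the junction falls
to order $1/N$. The first two terms of $\mathcal K$ are anti-Hermitian, so
Eqs.~(\ref{vw}) and (\ref{remainder}) give, for $t\ge1$,
\begin{equation}
\partial_\tau\|v\|^2\le-D_0\|L_zv\|^2+K(\|w\|^2+\eps),\qquad
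\eps^2\partial_\tau\|w\|^2\le-\lambda C\|w\|^2+K\|v\|^2 .
\end{equation}
We have used $\|v\|\ge1$. For a sufficiently large constant $K_1$, the quantity
$\mathcal E=\|v\|^2+K_1\eps^2\|w\|^2=\|v\|^2+O(\eps)$ therefore satisfies
\begin{equation}\label{energy}
\partial_\tau\mathcal E+D_0\|L_zv\|^2+\|w\|^2\le K\|v\|^2 .
\end{equation}

This controls only the derivative in $\phi$. The other directions are reached
through the tunneling, by a form of Kohn's commutator argument \cite{kohn}. Put
$P=\eps\partial_\tau-iL_x$, so that $[P,L_z]=-L_y$ and $[P,L_y]=L_z$. Let
$\zeta(\tau)$ be smooth, compactly supported, and of a single rank $\ell\ge1$.
For the moment we include an integration over $\tau$ in the norms, and write
$e^2=\|\zeta\|^2+\|L_z\zeta\|^2+\|P\zeta\|^2$. Since $P$ is anti-Hermitian and
$\|L_j\|\le\ell$,
\begin{subequations}
\begin{align}
\|L_y\zeta\|^2&=(L_yP\zeta+L_z\zeta,L_z\zeta)+(L_yL_z\zeta-iL_x\zeta,P\zeta)
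\le4\ell e^2,\\
\|L_x\zeta\|^2&=|(L_x\zeta,[L_y,L_z]\zeta)|
\le2\ell\|L_y\zeta\|\|L_z\zeta\|+\|L_y\zeta\|^2+\|L_z\zeta\|^2 .
\end{align}
\end{subequations}
The sum $\sum_j\|L_j\zeta\|^2$ equals $\ell(\ell+1)\|\zeta\|^2$. It follows that
$\ell^{1/2}\|\zeta\|^2\le14e^2$, independently of $N$.

We apply this to $\zeta=\theta^5v_\ell$, where $\theta(\tau)\ge0$ is smooth with
compact support in $(0,\infty)$, and sum over $\ell$. Equation (\ref{v}) gives
$\|Pv\|\lesssim\|L_zv\|+\|w\|+1$ at each time. Combining with
Eq.~(\ref{energy}), multiplied by $\theta^{10}$ and integrated, we find
\begin{equation}\label{subelliptic}
\int\theta^{10}\big(\mathcal S+\|L_zv\|^2+\|w\|^2\big)d\tau
\lesssim\int\theta^8\|v\|^2d\tau,\qquad
\mathcal S=\sum_\ell\ell^{1/2}\|v_\ell\|^2 .
\end{equation}
We close this estimate as Nash did for parabolic equations \cite{nash}. By
Eq.~(\ref{schur}), $\|v\|^2\le(\ell_0+1)^2+\ell_0^{-1/2}\mathcal S$ for any
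$\ell_0>0$. Taking $\ell_0$ to be a small multiple of $\|v\|$ gives
$\|v\|^{5/2}\lesssim\mathcal S+1$. H\"older's inequality then yields
\begin{equation}
\int\theta^{10}\|v\|^{5/2}d\tau\lesssim\int\theta^8\|v\|^2d\tau
\lesssim\Big(\int\theta^{10}\|v\|^{5/2}d\tau\Big)^{4/5},
\end{equation}
so all these integrals are bounded. Together with
$\partial_\tau\mathcal E\le K\mathcal E$, this shows that on every compact
interval of $\tau>0$
\begin{equation}\label{apriori}
\sup_\tau\|v\|^2+\int\big(\mathcal S+\|L_zv\|^2+\|w\|^2\big)d\tau\lesssim1 .
\end{equation}

We can now pass to the limit, using the form $Q$ in the spirit of
Ref.~\cite{barret}. Take any sequence of admissible states with $N\to\infty$.
Along a subsequence, $\nu_0$ converges weakly to some $\nu$, while
$v\rightharpoonup p$ and $w\rightharpoonup w_\infty$ weakly in $L^2$, locally in
$\tau>0$. By Eq.~(\ref{toeplitz}), $p(\tau)$ is a probability density. By
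Eq.~(\ref{ehrenfest}), $(\dot f,p)=0$ for every smooth $f$, so $p$ is flow
invariant. By Eq.~(\ref{apriori}), $\partial_\phi p$ is square integrable. Thus
$p(\tau)\in\mathcal X$ for almost every $\tau$, and its continuity across the
separatrices is a consequence of the dynamics.

Testing Eq.~(\ref{w}) with smooth functions and using Eq.~(\ref{Kdagger}), we
find $\lambda qw_\infty=\alpha'yp$. Since $\alpha'=-i\alpha/q$, this gives
\begin{equation}
\lambda(w_\infty\bar\alpha+\alpha\bar w_\infty)=-\gamma\,y\,p .
\end{equation}
We then test Eq.~(\ref{v}) with a real $f\in\mathcal X_0$. The large term
$\dot f/\eps$ vanishes, and in the limit
\begin{equation}
\partial_\tau(f,p)=-\int\partial_\phi f\,\big(D\,\partial_\phi p+\gamma yp\big)d\mu
=-Q(f,p/p_s).
\end{equation}
By density this holds for all $f\in\mathcal X$. Choosing $f=f_k$, we see that
$(f_k,p)$ decays as $e^{-\Lambda_k\tau}$. Equation (\ref{equi}) shows that
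$(f,p(\tau))\to\int f\,d\nu$ as $\tau\to0$ for $f\in\mathcal X_0$, and hence for
every $f\in C(\Gamma)$. Therefore $p=p_\nu$.

Weak convergence still allows fast oscillations along the orbits. To exclude
them we need the fact that $T(E)$, which is analytic, is not constant on any
edge. If $H_c$ has more than two stationary points, every edge ends at an inner
vertex, where $T$ diverges. The same happens at a degenerate extremum. There
remains a single edge joining two nondegenerate extrema. In this case $T$ is
constant exactly when all the higher Taylor coefficients of
$T(E)/T(E_{\min})$ at the minimum vanish. These coefficients are rational
functions, with rational coefficients, of the derivatives of $H_c$ at the
minimum. As $W'$ is rational, the conditions are polynomial equations over
$\mathbb Q$ in $r,\tilde A,B,C$ and the coordinates of the minimum. Finitely
many suffice, by Hilbert's basis theorem. The requirements $\tilde A,C>0$ and of
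exactly two nondegenerate stationary points are semialgebraic over $\mathbb Q$
as well. If the resulting set were nonempty, it would contain a point with real
algebraic coordinates, by Tarski's transfer principle \cite{tarski}.

At such a point the small-oscillation frequency $\omega$ is algebraic, and so
are the positions $z_{\min}$ and $z_{\max}$ of the extrema. The total area is
$4\pi=(2\pi/\omega)(E_{\max}-E_{\min})$. Hence $E_{\max}-E_{\min}$ is algebraic,
and so is
\begin{equation}
\psi=\arctan\frac{z_{\max}-B}C-\arctan\frac{z_{\min}-B}C .
\end{equation}
But $e^{2i\psi}$ is also algebraic, so $\psi=0$ by the Hermite-Lindemann theorem
\cite{baker}. This is impossible, since no root of Eq.~(\ref{eight}) belongs to
both $W_+$ and $W_-$.

The oscillations are now removed by a phase-mixing argument of the type used in
Ref.~\cite{ckrz}. Let $g$ be a nonzero Fourier harmonic in the angle variable,
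multiplied by a smooth function of $E$ supported inside an edge. Since $T$ is
not constant, $g\circ\Phi_s\rightharpoonup0$ as $s\to\infty$, by the
Riemann-Lebesgue lemma. For fixed $s$, Eq.~(\ref{ehrenfest}) gives
\begin{equation}
|(g,v(\tau+\eps s))|\le\|\Pi(g\circ\Phi_s)\|\,\|v(\tau)\|
+\|g\|\,\ell_0^{-1/4}\mathcal S(\tau)^{1/2}+O(\eps),
\end{equation}
where $\Pi$ projects onto $\ell\le\ell_0$. We square, integrate over $\tau$, and
send first $N$, then $s$, and then $\ell_0$ to infinity. This shows that
$(g,v)\to0$ in $L^2_{\rm loc}(d\tau)$. For $f\in\mathcal X_0$,
Eq.~(\ref{equi}) shows that $(f,v)\to(f,p)$ locally uniformly. These $f$ and $g$
together span a dense subspace of $L^2(\mu)$, and $\mathcal S$ controls the high
ranks. Thus $v\to p$ strongly in $L^2$, locally in $\tau$. Passing to a further
subsequence, $\|v(\tau')\|\to\|p(\tau')\|$ for almost every $\tau'$.

Now let $\tau_N\to\tau>0$. Using Eq.~(\ref{energy}) between $\tau'<\tau$ and
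$\tau_N$, and then letting $\tau'\to\tau$, we get
$\limsup\|v(\tau_N)\|\le\|p(\tau)\|$. On the other hand
$(p(\tau),v(\tau_N))\to\|p(\tau)\|^2$, because $p(\tau)$ is an $L^2$ limit of
functions in $\mathcal X_0$. Consequently
\begin{equation}\label{strong}
\|v(\tau_N)-p_\nu(\tau)\|\to0 .
\end{equation}

It remains to restore the field. Let $\mathcal W$ be the isometry that sends
each eigenstate $|z\rangle$ of $\hat z$ to $|z\rangle\otimes|\alpha(z)\rangle$,
and put $\tilde\sigma=\mathcal W^\dagger\rho\,\mathcal W$ at the time $\tau_N$.
The range of $\mathcal W$ is the vacuum of $c$, and $\rho$ has weight at most
$\xi_1^2$ outside it. The gentle measurement inequality \cite{winter} gives
\begin{equation}
\|\rho-\mathcal W\tilde\sigma\mathcal W^\dagger\|_1\le2\xi_1\lesssim\eps .
\end{equation}
Tracing out the field multiplies $\tilde\sigma$ by the overlap
$\langle\alpha(z_R)|\alpha(z_L)\rangle$. This overlap is smooth, never vanishes,
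and equals one on the diagonal. Hence
\begin{equation}
\|(N+1)\tilde\sigma-v\|\lesssim\eps^{1/2}+\|\eps L_zv\|\to0,
\end{equation}
where the last step uses Eq.~(\ref{strong}) and $\eps\|L_z\|\le2$. By
Eqs.~(\ref{norms}) and (\ref{toeplitz}), the trace distance between
$\tilde\sigma$ and $\int p_\nu(\tau)|\bm n\rangle\langle\bm n|\,d\mu$ tends to
zero. Finally, $\langle\bm n|(\hat z-z)^2|\bm n\rangle\lesssim\eps$, so
$\mathcal W|\bm n\rangle$ differs from $|\bm n\rangle\otimes|\alpha(z)\rangle$
by $O(\eps^{1/2})$. We obtain $\|\rho(\tau_N)-\varrho[p_\nu(\tau)]\|_1\to0$.

Since the sequence was arbitrary and $p_\nu(\tau)$ is continuous in $\nu$ and
$\tau$, this proves Eq.~(\ref{long}) on compact intervals of $\tau$. For times
beyond some $\tau_1\ge1$, we restart the evolution a time $\tau_1$ earlier. By
Eq.~(\ref{slave}) the restarted states are admissible, with a larger but fixed
$K_0$. Equation (\ref{decay}) then bounds the error by
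$Ke^{-\Lambda_1\tau_1}+o(1)$. As $\tau_1$ is arbitrary, statement (ii) follows.

For statement (iii), the time averages of $\rho(t)$ have bounded photon number.
They therefore have a trace-norm limit point, which is stationary. Any steady
state can be approximated by a state with finitely many photons. The evolution
of the latter stays equally close to it, and eventually satisfies the moment
bounds (\ref{slave}) without the exponentials. By lower semicontinuity of the
moments, every steady state is admissible with a fixed $K_0$. Equations
(\ref{long}) and (\ref{decay}) now give Eq.~(\ref{steady}), uniformly over all
steady states. If there were two of them, the positive and negative parts of
their difference would be stationary, because the evolution is positive and
trace preserving. We would then have two steady states at distance $2$, which is
impossible for large $N$. This completes the proof.

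In the following, we discuss the physical content of Eq.~(\ref{ps}). By
Eq.~(\ref{coeff}), $\beta(E)$ is the average over the orbit, with weight
$D|y|\,dz$, of
\begin{equation}
\beta_{\rm loc}(z)=\frac{\gamma}{D}=\frac{4(z-B)}{\lambda[C^2+(z-B)^2]} .
\end{equation}
In physical units this corresponds to the temperature
$(\kappa^2+\Delta_z^2)/4\Delta_z$, where $\Delta_z=\delta U_0(z-B)/\eps$ is the
instantaneous cavity frequency minus the pump frequency. At a leaf the orbit
samples a single value of $z$, and we recover the known temperature of small
oscillations in a fast cavity \cite{kohler}. A large orbit samples a range of
temperatures, possibly of both signs. If $B\le-1$, the density decreases with
energy on every edge, and if $B\ge1$ it increases. If $B$ lies strictly between
the $z$ coordinates of two extrema, $\beta$ takes both signs, and no Gibbs state
of $H_c$ describes the junction. The parameter $\lambda$ enters $H_c$ only
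through $\tilde A$, but enters $\beta$ separately. Two systems with identical
phase portraits can therefore have very different steady states, nearly uniform
for large $\lambda$ and sharply peaked for small $\lambda$.

The relaxation is also explicit. By Eqs.~(\ref{long}), (\ref{steady}), and
(\ref{toeplitz}), the distance $\|\rho(t)-\rho_s\|_1$ at $t=\tau/\eps$ is
asymptotically $\int|p_\nu(\tau)-p_s|\,d\mu$. Self-trapping is thus lost on a
time linear in $N$. Equation (\ref{slave}) shows further that the steady photon
moments tend to
\begin{equation}
\langle a^{\dagger k}a^k\rangle=\int|\alpha(z)|^{2k}p_s\,d\mu\qquad(k=1,2).
\end{equation}
Since $|\alpha|$ is not constant, the transmitted light is bunched, in contrast
to the coherent light of a mean-field stationary point.

As an illustration, take the parameters of Ref.~\cite{zlz}, $r=3$,
$\tilde A=0.02$, $B=-0.65$, and $C=0.07$. The derivative $W_-'$ has the signs
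$-,+,-,+$ at $z=-1,-0.65,-0.5,0$. The derivative $W_+'$ has the signs
$+,-,+,-,+,-$ at $z=-1,-0.8,-0.65,-0.5,0,1$. This locates all eight stationary
points allowed by Eq.~(\ref{eight}). The minimum created by the cavity lies at
$z<B$, where $\beta<0$. The maximum created by the cavity lies at $z>B$, where
$\beta>0$. Both new motional modes are therefore centered on local
\emph{minima} of the steady-state density, for every $\lambda$. Of the five
extrema of $H_c$, only the minimum near $z=0$ and the $\pi$-phase maximum near
$z=-1$ are peaks of $p_s$.

The new modes are also fragile. At the new minimum, $z\approx-0.69$,
Eq.~(\ref{fp}) gives an initial heating rate
$d\langle E\rangle/d\tau=D\sqrt{1-z^2}\approx24$. The well is about $0.08$ deep
and the period is about $1.1$. As an order-of-magnitude estimate, this mode
survives for $10^{-3}N$ periods. Its observation would require considerably more
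than the $10^3$ atoms originally proposed.

Our results have some limitations. Statements (ii) and (iii) come without a rate
of convergence in $N$, and their accuracy at a given atom number is not
established here. They presumably require the energy to diffuse little during
one period, a condition that the last example violates at $N=10^3$. We have also
kept the assumptions behind Eq.~(\ref{master}), so that higher trap modes,
spontaneous emission, and atom loss are neglected. These processes must be slow
compared with the relaxation found here.

In conclusion, we have derived the mean-field Hamiltonian of a BJJ in a cavity
from the master equation at arbitrarily low photon number, and have determined
what replaces it at long times. The orbits of the phase portrait survive as the
points of a tree. The state diffuses on this tree and settles into the unique
steady state given by Eqs.~(\ref{ps}) and (\ref{steady}). The elimination of the
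field uses little about the junction itself, and may be useful for Josephson
arrays, where the classical motion is no longer integrable.

\end{document}
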